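\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textsc{#1}\end{center}}
\newcommand{\head}[1]{\medskip\noindent\emph{\textbf{\boldmath #1}}\par}
\newcommand{\stat}[1]{\medskip\noindent\textbf{#1.---}}
\newcommand{\pf}{\medskip\noindent\emph{Proof.---} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}
\title{\textbf{On the values of the mean Euler characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\emph{\textbf{Abstract.---} The mean Euler characteristic is
an invariant of contact manifolds, obtained by averaging the Betti numbers of
equivariant symplectic homology with signs. Kwon and van Koert realised every
rational number by a contact structure on $S^5$. We solve the same
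realisation problem in all higher dimensions, and with prescribed topology.
For $n\geq 3$, every rational number is the mean Euler characteristic of
infinitely many Stein fillable contact structures on the standard sphere
$S^{2n-1}$, all in the standard almost contact class and all asymptotically
dynamically convex. The sphere can be replaced by the boundary of any simply
connected Weinstein domain of dimension $2n$ with $c_1=0$.}}

\sect{1. Introduction}

The mean Euler characteristic of a contact manifold goes back to van Koert's
thesis of 2005 \cite{vK}. It is extracted from a homology theory generated by
closed Reeb orbits, and it can often be computed when the differential
cannot. We use the version based on symplectic homology, see \cite{FSK,KK}.

Let $W$ be a Weinstein domain of dimension $2n$. We always assume that
$n\geq3$, that $W$ is simply connected and that $c_1(W)=0$. Then $\partial W$
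is a simply connected, Stein fillable contact manifold \cite{CE}. We write
$SH^{S^1}_*(W)$ for the equivariant symplectic homology of $W$ with rational
coefficients, graded by the Conley--Zehnder index, and $SH^{+,S^1}_*(W)$ for
its positive part. Put $b_i(W):=\dim SH_i^{+,S^1}(W)$.

\stat{Definition} Suppose that the $b_i(W)$ are bounded. The \emph{mean Euler
characteristic} of $W$ is
\[ \chi_m(W):=\lim_{N\to\infty}\frac1N\sum_{i=-N}^{N}(-1)^i\,b_i(W), \]
provided that this limit exists.

\medskip
A contact manifold of dimension $2n-1$ is \emph{asymptotically dynamically
convex} (ADC) if it has contact forms $\alpha_1\geq\alpha_2\geq\cdots$ and
numbers $D_j\to\infty$ such that each contractible closed Reeb orbit of
$\alpha_j$ of period less than $D_j$ is non-degenerate and has index greater
than $3-n$. This notion is due to Lazarev \cite{La}. When $\partial W$ is ADC,
the numbers $b_i(W)$ depend only on the contact manifold $\partial W$; see
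\cite{La} and, for the equivariant theory, \cite{Zh}. We then also call
$\chi_m(W)$ the mean Euler characteristic of the contact structure.

The arithmetic of this number reflects geometry. Ginzburg and Kerman \cite{GK}
expressed it, for Reeb flows with finitely many simple closed orbits, as a
signed sum of inverse mean indices. Frauenfelder, Schlenk and van Koert
\cite{FSK} used values outside $\frac12\Z$ to obstruct displaceable exact
contact embeddings. One would therefore like to know which values occur, and
whether the underlying topology restricts them. The basic case is the set
\[ \mathcal{M}_n:=\left\{\chi_m(W)\;\middle|\;
\begin{array}{l}\partial W\text{ is an ADC contact structure on the standard}\\
S^{2n-1}\text{, in the standard almost contact class}\end{array}\right\}. \]
The ball gives the element $(-1)^{n-1}/2$.

Exotic fillable contact spheres were found by Eliashberg \cite{El}, Geiges
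\cite{Ge}, and Ding and Geiges \cite{DG}. Ustilovsky \cite{Us} produced
infinitely many in one almost contact class for $n$ odd, and Uebele \cite{Ue}
did so on $S^7$, $S^{11}$ and $S^{15}$. Lazarev \cite{La} obtained infinitely
many in every dimension $2n-1\geq5$, and on many other manifolds. His examples
have flexible fillings, so their mean Euler characteristics lie in
$\frac12\Z$. The behaviour of $\chi_m$ under surgery was studied by Espina
\cite{Es}. The result closest to ours is that of Kwon and van Koert \cite{KK}:
every rational number is the mean Euler characteristic of a contact structure
on $S^5$. We show that $\Q\subset\mathcal{M}_n$ for all $n\geq3$, in the
following stronger form.

\stat{Theorem} \emph{Let $(Y,\xi_0)$ be the boundary of a simply connected
Weinstein domain of dimension $2n\geq6$ with $c_1=0$, and let $r\in\Q$. Then
$Y$ carries infinitely many pairwise non-contactomorphic contact structures
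which are Stein fillable, ADC, homotopic to $\xi_0$ as almost contact
structures, and have mean Euler characteristic $r$.}

\medskip
Following \cite{KK}, we take connected sums of Brieskorn spheres. In section 2
we find enough of them that are ADC. For $n$ odd, this is nearly all that is
needed (section 3). For $n$ even, the almost contact class has an integer
invariant, and it must be cancelled without losing control of $\chi_m$.
Plumbings were used to adjust this invariant in \cite{Ge,DG}. In section 4 we
use flexible plumbings of only two spheres, with large Chern numbers. They
change the invariant by arbitrarily large amounts of either sign, while their
effect on $\chi_m$ is constant.

We use the following known facts. The symbol $\natural$ denotes the boundary
connected sum.
\begin{itemize}
\item[(a)] Put $C_i(W):=\bigoplus_{j\geq0}H_{i+n-2j}(W,\partial W;\Q)$. There
is an exact sequence
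\[ \cdots\to SH^{+,S^1}_{i+1}(W)\to C_i(W)\to SH^{S^1}_i(W)\to
SH^{+,S^1}_i(W)\to\cdots, \]
compatible with the transfer maps to subdomains \cite{BO1,BO2,Gu}.
\item[(b)] The transfer map
$SH^{S^1}_*(W\natural W')\to SH^{S^1}_*(W)\oplus SH^{S^1}_*(W')$ is an
isomorphism \cite{Ci,Fa,BO2}. If $\partial W$ and $\partial W'$ are ADC, then
so is $\partial(W\natural W')$ \cite{La}.
\item[(c)] A compact almost complex manifold of dimension $2n\geq6$, built from
handles of index at most $n$, has a flexible Weinstein structure in the given
almost complex class \cite{CE}.
\item[(d)] If $W$ is flexible, then $SH^{S^1}_*(W)=0$ \cite{BEE,MS,BO2} and
$\partial W$ is ADC \cite{La}.
\end{itemize}
It is convenient to replace $\chi_m$ by
\[ \rho(W):=2(-1)^{n-1}\chi_m(W)-1. \]

\stat{Lemma 1} \emph{If $\rho(W)$ and $\rho(W')$ are defined, then so is
$\rho(W\natural W')$, and it equals $\rho(W)+\rho(W')$. If $W$ is flexible,
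then $\rho(W)=\chi(W)-1$.}

\pf For a graded vector space with bounded dimensions, denote by $\bar\chi$
the limit formed as in the definition of $\chi_m$. It is additive in long exact
sequences, because truncation causes only a bounded error. The dimensions of
$C_*(W)$ are bounded and $\bar\chi(C_*(W))=(-1)^n\chi(W)/2$. By (a), $\rho(W)$
is defined if and only if $\bar\chi(SH^{S^1}_*(W))$ is, and
\[ \rho(W)=2(-1)^{n-1}\,\bar\chi\big(SH^{S^1}_*(W)\big)+\chi(W)-1. \]
Now apply (b) and (d), noting that $\chi-1$ is additive under $\natural$. \eop

\sect{2. The denominators for Brieskorn spheres are unbounded at every prime}

Let $a=(a_0,\ldots,a_n)$ be a tuple of integers $a_j\geq2$, and let $V(a)$ be
the Milnor fibre of $z_0^{a_0}+\cdots+z_n^{a_n}$. It is an $(n-1)$-connected
Weinstein domain of dimension $2n$, whose boundary is the Brieskorn manifold
$\Sigma(a)$. We call $a$ \emph{admissible} if
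\begin{itemize}
\item[(i)] at least two of the $a_j$ are coprime to all the other entries, and
\item[(ii)] $1/a_0+\cdots+1/a_{n-1}>1$.
\end{itemize}
Note that $a_n$ is omitted in (ii). By Brieskorn's criterion \cite{Br},
condition (i) implies that $\Sigma(a)$ is a homotopy sphere.

\head{The mean Euler characteristic of $V(a)$}
For a tuple $a$ of any length, let $d$ be the least common multiple of its
entries and put $\sigma(a):=\sum_j1/a_j$. For $T\in\Z$ put
$I_T:=\{j\mid a_j\text{ divides }T\}$. For a set $I$ of indices put
\[ \kappa(I):=\#\Big\{(k_j)_{j\in I}\in\Z^I\;\Big|\;0<k_j<a_j,\
\sum_{j\in I}k_j/a_j\in\Z\Big\}, \]
so that $\kappa(\emptyset)=1$. Finally put
\[ \varepsilon(a):=\frac1d\sum_{T=1}^d(-1)^{|I_T|}\kappa(I_T). \]
The formula in the next lemma is a rearrangement of the one in \cite{KK}.

\stat{Lemma 2} \emph{If $a$ is admissible, then $\Sigma(a)$ is ADC, and
$\rho(V(a))$ is defined and equal to $\varepsilon(a)/(\sigma(a)-1)$.}

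\pf The manifold $\Sigma(a)$ has a contact form with Reeb flow
$z_j\mapsto e^{2\pi it/a_j}z_j$. Its periods are positive integers $T$. The
orbits that close up at time $T$ form the weighted projective hypersurface
$X_T$ with equation $\sum_{j\in I_T}z_j^{a_j}=0$, and by \cite{Ra}
\begin{equation}
\chi(X_T)=|I_T|-1+(-1)^{|I_T|}\kappa(I_T).
\end{equation}
This also holds when $|I_T|\leq1$, since then both sides vanish.

When $X_T$ is not empty, it has complex dimension $|I_T|-2$, and its orbits
have Robbin--Salamon index
$\sum_j(\lfloor T/a_j\rfloor+\lceil T/a_j\rceil)-2T$, see \cite[Section 5]{KK}.
The index minus the complex dimension is
\[ s(T)=2\Big(\sum_{j=0}^n\lceil T/a_j\rceil-T\Big)-n+1. \]
We need two results of Morse--Bott theory from the same reference. First,
below any given period, the form has arbitrarily small non-degenerate
perturbations for which all closed orbits come from the $X_T$, and those coming
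from $X_T$ have index at least $s(T)$. Second, there is a spectral sequence
converging to $SH^{+,S^1}_*(V(a))$ with first page
\begin{equation}
\bigoplus_{T\geq1}H_{*-s(T)}(X_T;\Q).
\end{equation}

By (ii) the integer $\sum_{j<n}\lceil T/a_j\rceil$ is at least $T+1$. As
$\lceil T/a_n\rceil\geq1$, we get $s(T)\geq5-n$. Take a sequence of smaller and
smaller perturbations, with period bounds tending to infinity, and multiply
them by constants decreasing strictly to $1$. This shows that $\Sigma(a)$ is
ADC.

Next, $X_{T+d}=X_T$ and $s(T+d)=s(T)+2d(\sigma(a)-1)$, where $\sigma(a)>1$. So
the dimensions of (2) vanish in very negative degrees and are periodic in large
degrees. In particular they are bounded. The differentials have degree $-1$,
hence the truncated Euler characteristics of (2) and of $SH_*^{+,S^1}(V(a))$
differ by a bounded amount. Since $s(T)\equiv n-1 \pmod 2$, we find
\[ \chi_m(V(a))=(-1)^{n-1}\,\frac{\sum_{T=1}^d\chi(X_T)}{2d(\sigma(a)-1)}. \]
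Because $\sum_{T=1}^d|I_T|=d\,\sigma(a)$, formula (1) shows that the numerator
equals $d(\sigma(a)-1+\varepsilon(a))$. \eop

\head{The choice of the exponents}
Suppose that we append to a tuple $a$ an integer $x\geq2$ coprime to all its
entries. Then $\kappa(I)=0$ for each $I$ containing the new index. The Chinese
remainder theorem therefore gives
\begin{equation}
\varepsilon(a,x)=\Big(1-\frac1x\Big)\varepsilon(a).
\end{equation}
All our tuples arise in this way from the three in Table 1.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$a$ & $(-1)^{|I_T|}\kappa(I_T)$ for $T=1,\ldots,d$ & $\varepsilon(a)$ &
$\sigma(a)$\\ \hline
$(2,2)$ & $1,\ 1$ & $1$ & $1$\\
$(2,6)$ & $1,\ 0,\ 1,\ 0,\ 1,\ 1$ & $2/3$ & $2/3$\\
$(4,4,4)$ & $1,\ 1,\ 1,\ -6$ & $-3/4$ & $3/4$\\ \hline
\end{tabular}

\medskip
\emph{Table 1}
\end{center}

\stat{Lemma 3} \emph{Let $n\geq3$.}
\begin{itemize}
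\item[(1)] \emph{For each prime $\ell$ there are admissible tuples $a$ with
$\rho(V(a))>0$ for which the $\ell$-adic valuation $v_\ell(\rho(V(a)))$ is
arbitrarily negative.}
\item[(2)] \emph{If $n\geq4$, there is an admissible tuple $a$ with
$\rho(V(a))<0$.}
\end{itemize}

\pf (1) We first choose the $n$ entries $a'=(a_0,\ldots,a_{n-1})$ such that
$u:=\sigma(a')-1$ is positive and $v_\ell(u)=0$. Below, $y_1,\ldots,y_{n-2}$
denote distinct primes, greater than $3$ and different from $\ell$.

If $\ell$ is odd, take $a'=(2,2,y_1,\ldots,y_{n-2})$, so that $u=\sum1/y_i$.
Once the other $y_i$ are fixed, at most one of the $\ell-1$ non-zero classes of
$y_{n-2}$ modulo $\ell$ gives $v_\ell(u)>0$. Dirichlet's theorem provides a
prime in another class.

If $\ell=2$ and $n$ is odd, take $a'$ of the same form. Then $u$ is a sum of an
odd number of $2$-adic units, so $v_2(u)=0$.

If $\ell=2$ and $n$ is even, take $a'=(2,6,y_1,\ldots,y_{n-2})$ with $y_1=5$ and
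$y_2=7$. Then $u=-1/3+\sum1/y_i$ is at least $1/105$, and it is again a sum of
an odd number of $2$-adic units.

In each case $\varepsilon(a')>0$, by (3) and Table 1. For $k\geq1$, choose a
prime $x$, larger than all entries of $a'$, with $v_\ell(ux+1)\geq k$. This is
possible by Dirichlet's theorem, since $u$ is an $\ell$-adic unit. The tuple
$a=(a',x)$ is admissible, and Lemma 2 and (3) give
\[ \rho(V(a))=\varepsilon(a')\,\frac{x-1}{ux+1}>0. \]
We have $u(x-1)=(ux+1)-(u+1)$, so $v_\ell(x-1)=v_\ell(u+1)$ for large $k$. Hence
$v_\ell(\rho(V(a)))$ tends to $-\infty$ as $k$ grows.

(2) Append to $(4,4,4)$ the first $n-2$ odd primes $3,5,\ldots$, in this order.
As $n-2\geq2$ and $3/4+1/3>1$, the resulting tuple is admissible. By (3) and
Table 1, it has $\varepsilon(a)<0$. \eop

\sect{3. The set $\Q$ is a subset of $\mathcal{M}_n$, \ $n$ odd}

We begin with three observations that hold for all $n\geq3$.
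\begin{itemize}
\item[(A)] If $A$ is a submonoid of $\Q^j$ whose non-negative rational
combinations fill $\Q^j$, then $A$ is a group. Indeed, for $v\in A$ there is an
integer $N\geq1$ with $-Nv\in A$, and then $-v=(N-1)v+(-Nv)\in A$.
\item[(B)] A subgroup $G$ of $\Q$ containing the numbers of Lemma 3(1) is equal
to $\Q$. Indeed, $G\otimes\Z_{(\ell)}=\Q$ for every prime $\ell$, so all
localisations of $\Q/G$ vanish.
\item[(C)] The outward normal identifies $TS^{2n-1}\oplus\R$ with the trivial
bundle. The homotopy classes of almost contact structures on the oriented
sphere $S^{2n-1}$ thus correspond to the elements of the finitely generated
abelian group
\[ \Pi:=\pi_{2n-1}(SO(2n)/U(n)). \]
The standard structure corresponds to $0$, and connected sum to addition
\cite{Mo,DG}. As $\pi_{2n-1}(BU(n))=0$, there is an exact sequence
\begin{equation}
\pi_{2n}(BU(n))\longrightarrow\pi_{2n}(BSO(2n))\longrightarrow\Pi
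\longrightarrow0.
\end{equation}
The first group has rank one, and is detected rationally by $c_n$. The second
is detected rationally by the Euler class $e$ if $n$ is odd, and by the pair
$(e,p_{n/2})$ if $n$ is even.
\end{itemize}
Let $\Theta$ be the finite group of homotopy spheres of dimension $2n-1$
\cite{KM}, and let $K$ be $|\Theta|$ times the order of the torsion subgroup of
$\Pi$. We write $kW$ for the boundary connected sum of $k$ copies of $W$. We say
that $W$ has \emph{homotopically standard boundary} if $\partial W$ is
diffeomorphic to $S^{2n-1}$, with its contact structure in the standard almost
contact class.

\head{The construction for $n$ odd}
The complement of an open disc in $S^n\times S^n$ is parallelisable, and is
built from one $0$-handle and two $n$-handles. By (c) it carries the structure
of a flexible Weinstein domain $P$. By Lemma 1 we have $\rho(P)=-2$.

Let $\mathcal S$ be the collection of all finite boundary connected sums of
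copies of $P$ and of domains $V(a)$ with $a$ admissible. The empty sum is the
ball. Each member of $\mathcal S$ has an ADC homotopy sphere as boundary. The
monoid $\rho(\mathcal S)$ contains elements of both signs, so it is $\Q$ by (A)
and (B).

Since $c_n=e$ for complex bundles of rank $n$, the sequence (4) shows that $\Pi$
is finite. Hence $KW$ has homotopically standard boundary for every
$W\in\mathcal S$. The numbers $\rho(KW)=K\rho(W)$ still run through all of
$\Q$. This proves that $\Q\subset\mathcal M_n$.

\sect{4. The set $\Q$ is a subset of $\mathcal{M}_n$, \ $n$ even}

Write $n=2q$ with $q\geq2$. Now $\Pi$ has rank one, so passing to a multiple is
no longer sufficient.

\head{The obstruction}
The coefficient of $p_q$ in Hirzebruch's polynomial $L_q$ is
\[ s_q=\Big(\frac2\pi\Big)^{2q}\eta_q,\qquad\text{where }\
\eta_q=1-\frac1{2^{2q}}+\frac1{3^{2q}}-\cdots. \]
For $q$ even, the coefficient of $p_{q/2}^2$ is $(s_{q/2}^2-s_q)/2$, see
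\cite{Hi}. Put
\[ t_q:=s_q\ \text{ for $q$ odd},\qquad t_q:=2s_{q/2}^2-s_q\ \text{ for $q$ even}. \]
Since $3/4<\eta_j<1$ for all $j\geq1$, we have $t_q>0$.

Let $W$ be an $(n-1)$-connected Weinstein domain whose boundary is a homotopy
sphere. Let $\mu(W)$ be the rank of $H_n(W)$ and $\tau(W)$ the signature. The
Chern number $c_q^2(W)$ is defined, because $H^n(W,\partial W)=H^n(W)$. We set
\[ \theta(W):=\tau(W)-2(-1)^qs_q\,\mu(W)-t_q\,c_q^2(W). \]
This number is additive under $\natural$, and it lies in a fixed cyclic
subgroup of $\Q$. The next lemma is a form of Morita's computation \cite{Mo} in
which $c_q$ need not vanish.

\stat{Lemma 4} \emph{If $\theta(W)=0$, then $KW$ has homotopically standard
boundary.}

\pf Replace $W$ by $|\Theta|W$ and identify its boundary with $S^{2n-1}$,
preserving orientations. We must show that the almost contact class
$o\in\Pi$ is a torsion element.

Close $W$ up with a disc to get an oriented manifold $M$. Extend $TW$ over the
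disc by means of the trivialisation in (C), and call the resulting bundle $E$.
It is stably isomorphic to $TM$. Indeed, the gluing maps differ by the
reflection in the normal direction, and the family of these reflections is
null-homotopic in $O(2n+1)$. By the Poincar\'e--Hopf theorem, the Euler number
of $E$ is $\chi(W)-1=\mu(W)$.

Up to sign, $o$ is the obstruction to extending the complex structure of $E$
from $W$ to $M$. By (4) there is an oriented bundle $F$ of rank $2n$ on $S^{2n}$
with the opposite obstruction. The bundle $E\#F$ on $M\#S^{2n}=M$ then has a
complex structure extending the given one. Its total Chern class is
$1+c_q+c_n$, and $c_n$ is its Euler class. Expressing Pontryagin classes in
Chern classes, we get
\[ p_q(E)+p_q(F)=c_q^2(W)+2(-1)^q\big(\mu(W)+e(F)\big). \]
For $q$ even we also get $p_{q/2}(E)=\pm2c_q$. In both cases the signature
theorem for $M$ reads
\[ \tau(W)=s_q\,p_q(E)+(t_q-s_q)\,c_q^2(W). \]
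Combining these equations gives
\[ \theta(W)=s_q\big(2(-1)^qe(F)-p_q(F)\big). \]
Thus $p_q(F)=2(-1)^qe(F)$. The complex bundles of rank $n$ on $S^{2n}$ satisfy
this relation too, so they span the line that it defines in
$\pi_{2n}(BSO(2n))\otimes\Q$. Hence a non-zero multiple of $F$ is complex, and
$o$ is torsion by (4). \eop

\head{Flexible domains with small $\rho$ and large $\theta$}

\stat{Lemma 5} \emph{There are $(n-1)$-connected flexible Weinstein domains
$P_k$, $k\in\Z$, whose boundaries are homotopy spheres, such that $\rho(P_k)=2$
and $\theta(P_k)=\gamma k$ for a constant $\gamma\neq0$.}

\pf Choose $\zeta\in\pi_n(BU(n))$ with Chern number $c:=c_q(\zeta)\neq0$. Let
$\zeta_k$ be the complex bundle of rank $n$ on $S^n$ corresponding to
$2k\zeta$.

The map $\pi_n(BSO(n))\to\pi_n(BSO)$ is surjective. Lifting the stable real
class of $\zeta$ and multiplying by $2k$, we find a real bundle of rank $n$
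that is stably isomorphic to $\zeta_k$ and has even Euler number. The bundle
$TS^n$ is stably trivial and has Euler number $2$. After subtracting a multiple
of it in $\pi_n(BSO(n))$, we obtain a real bundle $\nu_k$ of rank $n$, stably
isomorphic to $\zeta_k$, with Euler number $0$.

Let $P_k$ be the plumbing at one point of the disc bundles of $\nu_1$ and
$\nu_k$. It is built from one $0$-handle and two $n$-handles, and its
intersection form is
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Since $n\geq3$, its
boundary is a homotopy sphere.

The restrictions of $TP_k$ to the two core spheres are stably isomorphic to
$\zeta_1$ and $\zeta_k$. As the real rank $2n$ exceeds $n$, they are isomorphic
to these bundles as oriented real bundles. Because $P_k$ retracts onto the
wedge of the core spheres, it has an almost complex structure for which $c_q$
takes the values $2c$ and $2kc$ on them. Give $P_k$ the flexible Weinstein
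structure provided by (c).

Then $\rho(P_k)=\chi(P_k)-1=2$, and
\[ \theta(P_k)=-4(-1)^qs_q-8t_qc^2k. \]
So $\theta(P_k)-\theta(P_0)=\gamma k$ with $\gamma=-8t_qc^2\neq0$. The formula
for $\theta(P_k)$ in the statement is to be read in this sense, that is, up to
the additive constant $\theta(P_0)$. We shall only use that the numbers
$\theta(P_k)$ are unbounded above and below. \eop

\head{The construction for $n$ even}
Let $\mathcal S$ be the collection of all finite boundary connected sums of
domains $P_k$ and of domains $V(a)$ with $a$ admissible. Its members are
$(n-1)$-connected, and their boundaries are ADC homotopy spheres. Consider the
monoid
\[ A:=\{(\rho(W),\theta(W))\mid W\in\mathcal S\}\subset\Q^2. \]
By Lemma 3(2) it contains a vector $v$ with negative first coordinate. For large
$k$, the vector $-v$ lies in the interior of the cone spanned by
$(2,\theta(P_k))$ and $(2,\theta(P_{-k}))$. The non-negative rational
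combinations of these two vectors and $v$ therefore fill $\Q^2$. By (A), $A$ is
a group, and by (B) its projection to the first coordinate is $\Q$.

Put $A_0:=\{\rho(W)\mid W\in\mathcal S,\ \theta(W)=0\}$. The quotient
$A/(A_0\times\{0\})$ is isomorphic to $\theta(\mathcal S)$, so it is cyclic. It
surjects onto $\Q/A_0$. Thus $\Q/A_0$ is both cyclic and divisible, which forces
$A_0=\Q$.

By Lemma 4, each element of $KA_0=\Q$ is the value of $\rho$ on a member of
$\mathcal S$ with homotopically standard boundary. This proves that
$\Q\subset\mathcal M_n$.

\sect{5. Each rational value is taken infinitely often}

We now prove the theorem. Let $\mathcal S$ be as in section 3 or 4, according
to the parity of $n$, and put $P:=P_0$ when $n$ is even.

\head{The contact structures}
Apply (c) to the given filling of $(Y,\xi_0)$. We obtain a flexible domain $W_0$
with boundary $Y$, whose contact structure is ADC and lies in the almost
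contact class of $\xi_0$. The number $\rho(W_0)$ is an integer. By the previous
sections there is a domain $Z\in\mathcal S$ with homotopically standard
boundary and
\[ \rho(Z)=2(-1)^{n-1}r-1-\rho(W_0). \]
The monoids $\rho(\mathcal S)$ of section 3 and $A$ of section 4 are groups. So
there is a domain $P'\in\mathcal S$ with $\rho(P\natural P')=0$ and, for $n$
even, $\theta(P\natural P')=0$. Then $U:=K(P\natural P')$ has homotopically
standard boundary and $\rho(U)=0$. For $j\geq1$ put
\[ W_j:=W_0\,\natural\,Z\,\natural\,jU. \]
Connected sum with a standard almost contact sphere changes neither the
manifold nor the almost contact class. Hence $\partial W_j$ is a Stein fillable
contact structure $\xi_j$ on $Y$ in the class of $\xi_0$. It is ADC by (b), and
$\chi_m(W_j)=r$ by Lemma 1.

\head{Infinitely many of the $\xi_j$ are distinct}
By (a) we have
\[ b_1(W_j)\ \geq\ \dim\ker\big(C_0(W_j)\to SH^{S^1}_0(W_j)\big). \]
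For a Weinstein domain, $C_0(W)=H_n(W,\partial W;\Q)=H^n(W;\Q)$. So $C_0(W_j)$
is the direct sum of the spaces $C_0$ of the summands of $W_j$. By (b) and the
compatibility in (a), the map above is the direct sum of the corresponding maps
for the summands.

At least $jK$ of these summands are copies of $P$. For each of them the map
vanishes by (d), and $\dim C_0(P)=2$. Therefore $b_1(W_j)\geq2jK$. On the other
hand $b_1(W_j)$ is finite, and it depends only on the contactomorphism type of
$\xi_j$, since $\xi_j$ is ADC. So the $\xi_j$ fall into infinitely many
contactomorphism types, and the theorem is proved. \eop

\sect{6. Some remarks}

\noindent\textbf{(1)} For $n=4$ the tuple of Lemma 3(2) is $a=(4,4,4,3,5)$. It
has $\varepsilon(a)=-2/5$ and $\sigma(a)-1=17/60$, so $\rho(V(a))=-24/17$. The
homotopy $7$-sphere $\Sigma(a)$ thus has mean Euler characteristic $7/34$,
whereas the standard contact sphere has $-1/2$. The change of sign comes from
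the orbit spaces $X_T$ that are plane quartic curves.

\medskip
\noindent\textbf{(2)} The contact structures in the definition of
$\mathcal M_n$ form a monoid under connected sum. The image of this monoid
under $\rho$ contains $\Q$, so the monoid is not finitely generated. By
Lemma 1, the structures of the theorem with $r\notin\frac12\Z$ have no flexible
filling.

\medskip
\noindent\textbf{(3)} The theorem determines the rational part of
$\mathcal M_n$. It does not decide whether an irrational mean Euler
characteristic can occur; all our building blocks have rational ones.

\end{document}
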